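\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NC}{\operatorname{NC}}
\newcommand{\nck}{\NC^{(k)}}
\newcommand{\nckb}{\NC^{(k)}_B}
\newcommand{\nckd}{\NC^{(k)}_D}
\newcommand{\tnc}{\widetilde{\NC}{}^{(2k)}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Chains of $k$-divisible noncrossing partitions]
{Chains of $k$-divisible noncrossing partitions of classical types from one polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and M\"uller counted multichains of $k$-divisible noncrossing
partitions of types $A$, $B$ and $D$ by their ranks and by the block sizes of
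the bottom element. We deduce all three formulas from one polynomial identity,
which is proved by setting a variable equal to zero. Type $B$ is type $A$ with
one more variable, and type $D$ arises when this variable equals $-k$.
Armstrong's formula for the zeta polynomial of centrally symmetric partitions
follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $k$, $n$ and $\ell$, and write $[n]=\{1,\dots,n\}$. Let
$\nck(n)$, $\nckb(n)$ and $\nckd(n)$ be the posets of $k$-divisible noncrossing
partitions of types $A_{n-1}$, $B_n$ and $D_n$, ordered by refinement. Their
definitions are recalled in Sections~\ref{sec:def} and~\ref{sec:D}. In types $B$
and $D$ the blocks come in pairs $\pm B$, apart from at most one \emph{zero
block} $B=-B$.

\begin{defn}
A partition has \emph{$k$-type} $(b;b_1,\dots,b_n)$ if it has $b_i$ blocks of
size $ki$ (in types $B$ and $D$, $b_i$ pairs of nonzero blocks of size $ki$) and
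$b=b_1+\dots+b_n$. Its rank is then $n-b$. Given a multichain
$\pi_1\le\dots\le\pi_\ell$, let $\pi_{\ell+1}$ be the partition with one block.
The \emph{rank jump vector} $(s_1,\dots,s_{\ell+1})$ is given by
$s_1=\rank\pi_1$ and $s_j=\rank\pi_j-\rank\pi_{j-1}$ for $j\ge2$.
\end{defn}

Multichains with a given rank jump vector were counted by Edelman \cite{Ed} in
type $A$, by Reiner \cite{Re} and Armstrong \cite{Ar} in type $B$, and by
Athanasiadis and Reiner \cite{AR} in type $D$ for $k=1$. Single partitions with
given block sizes were counted in \cite{Kr}, \cite{At} and \cite{AR}.
Krattenthaler and M\"uller \cite[Corollaries 12, 14, 16]{KM} combined the two
refinements in the following theorems. In each of them the $b_i$ and $s_j$ are
nonnegative integers with $b=\sum_i b_i$ and $s_1=n-b$, and $M$ is the number of
multichains $\pi_1\le\dots\le\pi_\ell$ with rank jump vector
$(s_1,\dots,s_{\ell+1})$ in which $\pi_1$ has $k$-type $(b;b_1,\dots,b_n)$.
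Throughout the paper, $\prod_j$ runs over $2\le j\le\ell+1$.

\begin{thm}\label{thm:A}
If $\sum_i ib_i=n$ and $s_1+\dots+s_{\ell+1}=n-1$, then in $\nck(n)$
\[M=\frac1b\binom{b}{b_1,\dots,b_n}\prod_j\binom{kn}{s_j}.\]
\end{thm}

\begin{thm}\label{thm:B}
If $\sum_i ib_i\le n$ and $s_1+\dots+s_{\ell+1}=n$, then in $\nckb(n)$
\[M=\binom{b}{b_1,\dots,b_n}\prod_j\binom{kn}{s_j}.\]
\end{thm}

\begin{thm}\label{thm:D}
Let $n\ge2$, $N=k(n-1)$ and $s_1+\dots+s_{\ell+1}=n$. In $\nckd(n)$ we have
\[M=\binom{b}{b_1,\dots,b_n}\prod_j\binom{N}{s_j}\]
if $\sum_i ib_i\le n-2$, and
\[
M=2\binom{b}{b_1,\dots,b_n}\prod_j\binom{N}{s_j}
+\sum_{d=2}^{\ell+1}\frac{s_d-1}{b-1}\binom{b-1}{b_1-1,b_2,\dots,b_n}
\binom{N}{s_d-1}\prod_{j\ne d}\binom{N}{s_j}
\]
if $\sum_i ib_i=n$. The sum over $d$ is read as $0$ when $b_1=0$.
\end{thm}

The proofs in \cite{KM} go through decomposition numbers and Lagrange--Good
inversion. Kim \cite{Kim} gave combinatorial proofs, and also settled a
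conjecture of Armstrong. He encodes whole multichains by labelled cyclic
parenthesizations, transports the order of type $B$ through a bijection with
marked partitions of type $A$, and builds a further encoding by doubly labelled
parenthesizations for type $D$. Formulas of the same kind were later found for
other families of noncrossing partitions \cite{KMuh,KS}.

Our proof encodes no multichains. We label the blocks of $\pi_1$ and record only
which labels have been merged at each step. The number of multichains with a
given record is a product of counts of single partitions, and these are falling
factorials in the block sizes. One identity, Proposition~\ref{prop:id}, sums the
products. Since it is a polynomial identity, the sizes need not be positive. The
zero block in type $B$ is just one more label. In type $D$ that label may have
size $-k$, which gives the first term of the last formula. It may also cancel
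against a block of size $k$, which gives the second. The argument is elementary
and self-contained, although it is not a bijection.

Several ingredients have precedents. Lemma~\ref{lem:one} is due to Kreweras
\cite{Kr} and Athanasiadis \cite{At}. We reprove it by the one-level case of the
encoding in \cite{Ed,Re}; see also \cite{LYHC}. Proposition~\ref{prop:id} belongs
to the Rothe--Abel--Hurwitz family \cite{Pi,St}. To our recollection an identity
of this kind already underlies Kreweras's count of multichains, so we claim no
novelty for it or for its use in type $A$. The degree argument in its proof is
familiar from the inductive proof of Cayley's formula \cite{Mo}, and the sum over
blocks in that proof has a counterpart in \cite[Lemma 5.1]{Kim}. Treating
partitions with and without annular blocks separately follows \cite{AR,Kim}. What
we add is the reduction of all the chain formulas, type $D$ included, to this one
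identity.

Section~\ref{sec:def} counts single partitions of types $A$ and $B$, and
Section~\ref{sec:id} proves the identity. Theorems~\ref{thm:A} and~\ref{thm:B}
are proved in Section~\ref{sec:AB}, Armstrong's conjecture in
Section~\ref{sec:Arm}, and Theorem~\ref{thm:D} in Section~\ref{sec:D}.

\section{Noncrossing partitions of types $A$ and $B$}\label{sec:def}

We write $(x)_r=x(x-1)\cdots(x-r+1)$ and $\binom xr=(x)_r/r!$ for $r\ge0$, and we
set $\binom{x}{-1}=0$.

Two disjoint subsets of a circle \emph{cross} if some four points, in cyclic
order, belong to them alternately. Let $\NC(N)$ be the poset of partitions of $N$
points on a circle in which no two blocks cross. Let $\NC_B(N)$ be the poset of
noncrossing partitions of the points $1,\dots,N,-1,\dots,-N$, placed clockwise,
that are invariant under negation. The posets $\nck(n)\subseteq\NC(kn)$ and
$\nckb(n)\subseteq\NC_B(kn)$ consist of the \emph{$k$-divisible} partitions,
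those whose block sizes are all multiples of $k$. A refinement of a noncrossing
partition $\sigma$ is noncrossing exactly when its restriction to each block of
$\sigma$ is.

A nonzero block $B$ of an element of $\NC_B(N)$ does not cross $-B$. Reading $B$
clockwise, starting from any point of $-B$, therefore defines its \emph{first}
and \emph{last} points. The arc from the first to the last is the \emph{span} of
$B$. It is disjoint from the span of $-B$. Any other block that meets the span of
$B$ is thus nonzero, and its own span lies between two consecutive points of $B$.

A \emph{labelled partition with sizes $x_1,\dots,x_b$} is a partition together
with a numbering by $[b]$ of all its blocks (in types $B$ and $D$, of all its
pairs of nonzero blocks), such that a block numbered $i$ has $x_i$ points. The
$x_i$ are positive integers.

\begin{lem}\label{lem:one}
The number of labelled partitions with sizes $x_1,\dots,x_b$ is
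\begin{enumerate}
\item[(a)] $(N)_{b-1}$ in $\NC(N)$, if $x_1+\dots+x_b=N$;
\item[(b)] $(N)_b$ in $\NC_B(N)$, if $x_1+\dots+x_b\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
(b) Let $\pm a_i$ be the first points of the pair numbered $i$. We show by
induction on $b$ that each of the $(N)_b$ choices of distinct pairs
$\pm a_1,\dots,\pm a_b$ comes from exactly one labelled partition. This is clear
for $b=0$. For $b>0$, cut the circle just before each chosen point, and let $g_i$
be the number of points in the arc that begins at $a_i$. Since
$\sum g_i=N\ge\sum x_i$, some $i$ has $g_i\ge x_i$. The block beginning at $a_i$
must then consist of $x_i$ consecutive points. Otherwise the first point it skips
would be the first point of another block, and the arc contains no such point.
Deleting this block and its negative leaves the same problem with $b-1$ pairs,
and putting them back creates no crossing.

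(a) Define the first points of the blocks $1,\dots,b-1$ by reading clockwise from
a point of block $b$. The same induction shows that each choice of distinct
points $a_1,\dots,a_{b-1}$ occurs exactly once.
\end{proof}

\section{A polynomial identity}\label{sec:id}

Let $I$ be a finite nonempty set with a variable $x_i$ for each $i\in I$, and put
$x_C=\sum_{i\in C}x_i$ for $C\subseteq I$.

\begin{defn}
A \emph{history} of $I$ is a multichain $H\colon P_1\le\dots\le P_{\ell+1}$ of
arbitrary set partitions of $I$, where $P_1$ consists of singletons and
$P_{\ell+1}=\{I\}$. For $2\le j\le\ell+1$, suppose that the block $C\in P_j$ is a
union of $r_j(C)+1$ blocks of $P_{j-1}$. The \emph{jumps} and the \emph{weight}
of $H$ are
\[
s_j=|P_{j-1}|-|P_j|=\sum_{C\in P_j}r_j(C),\qquad
w(H)=\prod_j\prod_{C\in P_j}(x_C)_{r_j(C)}.
\]
An element $i$ \emph{merges at step $d$} if $\{i\}\in P_{d-1}$ and
$\{i\}\notin P_d$.
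\end{defn}

For example, $\{1,2,3\}$ has three histories with $\ell=2$ and $s_2=s_3=1$. Their
weights are $(x_1+x_2)x_I$, $(x_1+x_3)x_I$ and $(x_2+x_3)x_I$, with sum $2x_I^2$.

\begin{prop}\label{prop:id}
Let $m=|I|$, and let $s_2,\dots,s_{\ell+1}$ be nonnegative integers with sum
$m-1$.
\begin{enumerate}
\item[(a)] The histories of $I$ with these jumps have total weight
\[(m-1)!\prod_j\binom{x_I}{s_j}.\]
\item[(b)] If $m\ge2$ and $x_i=0$, then those in which $i$ merges at step $d$
have total weight
\[(m-2)!\,s_d\prod_j\binom{x_I}{s_j}.\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. In (b) we may assume
$s_d>0$. Deleting $i$ turns $H$ into a history $H'$ of $I\setminus\{i\}$ with the
same jumps, except that $s_d$ becomes $s_d-1$. To recover $H$ from $H'$ we choose
the block $C\in P'_d$ that $i$ joins, and any block may be chosen. As $x_i=0$,
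only one factor of the weight changes, and $w(H)=(x_C-r'_d(C))\,w(H')$. The
multipliers $x_C-r'_d(C)$ add up to $x_I-s_d+1$. Now (b) follows from (a) for
$I\setminus\{i\}$, because $(x-s+1)\binom{x}{s-1}=s\binom xs$.

Summing (b) over $d$ shows that (a) holds whenever one of the variables is zero.
The difference of the two sides of (a) is therefore divisible by
$\prod_{i\in I}x_i$. Its degree is at most $\sum_j s_j=m-1$, so it vanishes.
\end{proof}

\section{$k$-divisible noncrossing partitions of types $A$ and $B$}\label{sec:AB}

A \emph{labelled multichain with sizes $x_1,\dots,x_b$ and jumps
$s_2,\dots,s_{\ell+1}$} is a multichain $\pi_1\le\dots\le\pi_\ell$ in which
$\pi_1$ is labelled with these sizes and $\pi_j$ has $s_j$ fewer blocks than
$\pi_{j-1}$. In types $B$ and $D$ we count pairs of nonzero blocks instead.

\begin{thm}\label{thm:lab}
The number of labelled multichains with these sizes and jumps is
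\begin{enumerate}
\item[(a)] $(b-1)!\prod_j\binom N{s_j}$ in $\NC(N)$, if $\sum x_i=N$ and
$\sum_js_j=b-1$;
\item[(b)] $b!\prod_j\binom N{s_j}$ in $\NC_B(N)$, if $\sum x_i\le N$ and
$\sum_js_j=b$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Take $I=[b]$. Let $P_j$ group together the labels whose blocks lie in the
same block of $\pi_j$. This is a history with jumps $s_j$. The blocks of $\pi_j$
are labelled by the sets $C\in P_j$ and have sizes $x_C$.

Given a history $H$, construct $\pi_\ell,\pi_{\ell-1},\dots,\pi_1$ in this order.
To pass from $\pi_j$ to $\pi_{j-1}$, we must split each block $C$ into $r_j(C)+1$
noncrossing labelled blocks of prescribed sizes. By Lemma~\ref{lem:one}(a) there
are $(x_C)_{r_j(C)}$ ways to do so. Hence exactly $w(H)$ labelled multichains
have history $H$, and Proposition~\ref{prop:id}(a) applies with $x_I=N$.

(b) Take $I=\{0\}\cup[b]$ and $x_0=N-(x_1+\dots+x_b)$. Let $P_j$ group together
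the labels that lie in the same pair of nonzero blocks of $\pi_j$, and group $0$
with the labels that lie in the zero block. Again this is a history with jumps
$s_j$. If $0\notin C\in P_j$, we split the pair labelled $C$ by splitting one of
its two blocks, in $(x_C)_{r_j(C)}$ ways. If $0\in C$, then the zero block of
$\pi_j$ has $2x_C$ points; it is absent when $x_C=0$. We must carve out of it
$r_j(C)$ labelled pairs of prescribed sizes, and Lemma~\ref{lem:one}(b) gives
$(x_C)_{r_j(C)}$ ways. So the count is again $w(H)$, now with $|I|=b+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $N=kn$, and let the list $x_1,\dots,x_b$ contain $ki$ exactly $b_i$ times.
Then $\pi_1$ is $k$-divisible, and hence so is every $\pi_j$. Each $\pi_1$ of the
given $k$-type has $b_1!\cdots b_n!$ labellings with these sizes. Divide the
counts in Theorem~\ref{thm:lab} by this number.
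\end{proof}

\begin{remark}
If $x_0=0$, then $0$ merges at step $d$ exactly when $\pi_d$ is the first
partition with a zero block. By Proposition~\ref{prop:id}(b), the proportion of
such multichains is $s_d/b$. This is the refinement in \cite[Lemma 4.4]{AR} and
\cite[Lemma 5.1]{Kim}. Theorem~\ref{thm:lab}(a), with one size not divisible by
$k$, also gives the formula for augmented partitions in \cite[Section 4.2]{Kim}.
\end{remark}

\section{Armstrong's conjecture}\label{sec:Arm}

Let $\tnc(2n+1)$ consist of the elements of $\NC^{(2k)}(2n+1)$ that are invariant
under a half-turn of the circle. The last assertion below is the case of
\cite[Conjecture 4.5.14]{Ar} not covered by $\nckb$. It was first proved in
\cite{Kim}.

\begin{cor}
Let $N=k(2n+1)$ and $s_2+\dots+s_{\ell+1}=b$. In $\tnc(2n+1)$, the number of
multichains with jumps $s_2,\dots,s_{\ell+1}$ in which $\pi_1$ has $b_i$ pairs of
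nonzero blocks of size $2ki$, where $\sum b_i=b$ and $\sum ib_i\le n$, is
$\binom{b}{b_1,\dots,b_n}\prod_j\binom N{s_j}$. The total number of multichains
$\pi_1\le\dots\le\pi_\ell$ is $\binom{n+\ell N}{n}$.
\end{cor}

\begin{proof}
The poset consists of the elements of $\NC_B(N)$ whose nonzero blocks have sizes
divisible by $2k$, since the size of the zero block is then divisible by $2k$ as
well. Thus Theorem~\ref{thm:lab}(b) gives the first claim. There are $\binom nb$
lists $x_1,\dots,x_b$ of positive multiples of $2k$ with sum at most $N$. Summing
over them and dividing by $b!$ gives $\binom nb\prod_j\binom N{s_j}$ multichains
with the given jumps. By Vandermonde's convolution, the total is
$\sum_b\binom nb\binom{\ell N}b=\binom{n+\ell N}n$.
\end{proof}

\section{$k$-divisible noncrossing partitions of type $D$}\label{sec:D}

\subsection{The annulus}

Let $n\ge2$ and $N=k(n-1)$. Place $1,\dots,N,-1,\dots,-N$ clockwise on the outer
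circle of an annulus, and $N+1,\dots,N+k,-(N+1),\dots,-(N+k)$ counterclockwise on
the inner circle. Each circle is always read in its own direction. The
\emph{residue} of a point $a$ is $|a|\bmod k$. Call a cyclic sequence of points
\emph{regular} if the residue increases by one at every step. Both circles are
regular. In a noncrossing partition, the points between two consecutive points of
a block form a union of blocks. This gives the following fact.
\begin{enumerate}
\item[(R)] In a noncrossing partition of a regular cyclic sequence, all blocks
are regular if and only if all block sizes are divisible by $k$.
\end{enumerate}

Consider a partition of all the points that is invariant under negation and whose
blocks can be drawn in the annulus as disjoint curvilinear polygons. A zero block
is drawn so as to surround the hole. On each circle we obtain a noncrossing
partition of type $B$, so the part of a nonzero block on either circle has a
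first point and a span. We order a nonzero block cyclically by listing its outer
part and then its inner part, each from its first point. A nonzero block that
meets both circles is \emph{annular}. A block on the outer circle is
\emph{visible} if it lies in the span of no other block.

\begin{defn}[\cite{KM,Kim}]
Such a partition belongs to $\nckd(n)$ if
\begin{enumerate}
\item[(D1)] every nonzero block is regular;
\item[(D2)] a zero block contains all inner points and at least two outer points;
\item[(D3)] when no block meets both circles, the first points of the inner
blocks have the same residue as those of the visible blocks.
\end{enumerate}
\end{defn}

In (D3) the inner blocks must be two halves $\pm E$ of the inner circle, because
their sizes are multiples of $k$. The spans of the visible blocks tile the outer
circle and have lengths divisible by $k$. So (D3) can be tested on any one
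visible block, and it determines $\pm E$. In \cite{Kim} it is stated with last
points, which is equivalent by (D1), and the zero block is also required to be
regular, which is automatic by (R).

Deleting the inner points identifies the elements of $\nckd(n)$ that have a zero
block with the elements of $\nckb(n-1)$ that have one, and this preserves the
order. By (R), a zero block with $2z$ outer points is itself an annulus of the
kind above, with $z$ in place of $N$.

We need two planar facts about an annular block $B$.
\begin{enumerate}
\item[(P1)] Cutting the annulus along any arc from an outer point of $-B$ to an
inner point of $-B$ gives a disc, on whose boundary the points of $B$ appear in
their cyclic order. In particular, they appear in this order around the polygon
of $B$.
\item[(P2)] On either circle, no point $p$ of $B$ lies in the span of another
block $A$.
\end{enumerate}
Fact (P1) follows from the definition of first points. If (P2) failed, the first
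and last points of $A$ would separate $p$ from $-p$. But we can travel from $p$
to $-p$ without meeting $A$, by going through $B$, across the disc bounded by the
other circle (working on the sphere), and back through $-B$.

The next lemma says that blocks can be refined independently, as in types $A$
and~$B$.

\begin{lem}\label{lem:ref}
Let $\sigma\in\nckd(n)$, and let $\pi$ be a refinement of $\sigma$ that is
invariant under negation. Then $\pi\in\nckd(n)$ if and only if
\begin{enumerate}
\item[(i)] on each nonzero block of $\sigma$, with its cyclic order, $\pi$
induces a $k$-divisible noncrossing partition, and
\item[(ii)] on the zero block $Z$ of $\sigma$, if there is one, $\pi$ induces a
$k$-divisible noncrossing partition of type $D$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ exists, the spans of the other blocks of $\sigma$ avoid it. A visible
block of $\pi|_Z$ is therefore visible in $\pi$, and (D3) for $\pi$ is equivalent
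to (D3) for $\pi|_Z$.

Let $\pi\in\nckd(n)$. Erasing everything outside $Z$ gives (ii). For (i), let $A$
and $A'$ be blocks of $\pi$ inside a nonzero block $B$ of $\sigma$. If neither is
annular, they do not cross in $B$, since they either lie on different circles or
are noncrossing on the same circle. If $A$ is annular, cut along an arc in the
polygon of $-A\subseteq-B$. The polygons of $A$ and $A'$ are disjoint in the
resulting disc, so by (P1) they do not cross in $B$.

Conversely, assume (i) and (ii), and draw $\pi$ inside the polygons of $\sigma$.
Conditions (D1) and (D2) follow from (R) and (ii). It remains to check (D3) when
$\sigma$ has no zero block and $\pi$ has inner blocks $\pm E$. Let $B$ be the
block of $\sigma$ containing $E$ if that block is annular; its inner part is then
exactly $E$. Otherwise let $B$ be a visible block of $\sigma$. The first outer
point $a$ of $B$ has the same residue as the first point of $E$, by (D1) or (D3)
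for $\sigma$ respectively. Moreover, $a$ lies in the span of no other block of
$\sigma$, by (P2) or by visibility. Hence $a$ is the first point of a visible
block of $\pi$.
\end{proof}

\subsection{Single partitions}

\begin{lem}\label{lem:oneD}
Let $x_1,\dots,x_b$ be positive multiples of $k$, of which $u$ are equal to $k$.
The number of labelled partitions in $\nckd(n)$ with these sizes is $(N)_b$ if
$\sum x_i\le N-k$, and $2(N)_b+u\,(N)_{b-1}$ if $\sum x_i=N+k$.
\end{lem}

\begin{proof}
In the first case there is a zero block, and Lemma~\ref{lem:one}(b) applies on
the outer circle. In the second case there is none. To obtain a partition without
annular blocks, choose the label of the inner pair and then the outer partition.
By (D3) this gives $u\,(N)_{b-1}$ partitions.

Now let $T\ne\emptyset$ be the set of labels of the annular pairs, and put
$t=|T|$ and $z=x_T-k$. The annular blocks contain all inner points, since a block
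within the inner circle and its negative would exhaust that circle. So they
contain $2z$ outer points, and we need $z>0$. By (P2), these $2z$ points form the
zero block of a noncrossing partition of the outer circle, whose nonzero blocks
are the remaining blocks. Lemma~\ref{lem:one}(b) gives $(N)_{b-t}$ choices for
this partition.

By (P2) again, the $2t$ annular blocks cut both the cycle of $2z$ outer points
and the inner circle into intervals. They occur in the same clockwise order on
both, and every such arrangement can be drawn. To specify one, we choose
\begin{itemize}
\item the first outer points of the pair with the least label in $T$, in $z$
ways;
\item the clockwise order of the other labels, in $(t-1)!$ ways;
\item the sizes $c_i\ge1$ of the inner parts, which have sum $k$, in
$\binom{k-1}{t-1}$ ways;
\item the first inner point of one block. By (D1) its residue is prescribed, so
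there are $2$ ways.
\end{itemize}
The outer sizes $x_i-c_i$ are automatically positive, as $c_i<k$ when $t\ge2$ and
$x_i-c_i=z$ when $t=1$. All the blocks are regular. Indeed, suppose a block has
last outer point of residue $\alpha$ and first inner point of residue $\alpha+1$.
Then the next block clockwise has last inner point of residue $\alpha$ and first
outer point of residue $\alpha+1$. Its size is divisible by $k$, so it is regular
too.

The set $T$ thus contributes $2(x_T-k)(k-1)_{t-1}(N)_{b-t}$, and this is also
correct when $z=0$. We have $\sum_{|T|=t}x_T=\binom{b-1}{t-1}(N+k)$. By
Vandermonde's convolution, half of the total contribution is
\begin{multline*}
(N+k)\sum_{t=1}^b\binom{b-1}{t-1}(k-1)_{t-1}(N)_{b-t}
-\sum_{t=1}^b\binom bt(k)_t(N)_{b-t}\\
=(N+k)_b-\bigl((N+k)_b-(N)_b\bigr)=(N)_b.\qedhere
\end{multline*}
\end{proof}

\subsection{Multichains}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
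Let the list $x_1,\dots,x_b$ contain $ki$ exactly $b_i$ times. Put
$I=\{0\}\cup[b]$ and $x_0=N-(x_1+\dots+x_b)$, so that $x_I=N$. We count labelled
multichains and divide by $b_1!\cdots b_n!$.

If $\sum ib_i\le n-2$, then every $\pi_j$ has a zero block. After deleting the
inner points, Theorem~\ref{thm:lab}(b) gives the result.

Suppose that $\sum ib_i=n$, so that $x_0=-k$. Define the history of a labelled
multichain as in type $B$. Fix a history $H$, and let $d$ be the step at which
$0$ merges. Then $\pi_j$ has a zero block exactly when $j\ge d$. This block has
$2x_C$ outer points, where $0\in C\in P_j$. Let $C_0$ be the block of $P_d$
containing $0$, and put $z=x_{C_0}$ and $r=r_d(C_0)$. Call a label $i$
\emph{special} for $H$ if
\[x_i=k,\qquad \{i\}\in P_{d-1},\qquad \{0,i\}\subsetneq C_0.\]
Let $w^-(H)$ be the product $w(H)$ with its factor $(z)_r$ replaced by
$(z)_{r-1}$. We claim that the number of labelled multichains with history $H$ is
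\begin{equation}\label{eq:H}
2w(H)+\#\{\text{special labels}\}\cdot w^-(H).
\end{equation}
If $z=0$, then $C_0=\{0,i\}$ with $x_i=k$. There is no such multichain, by (D2),
and \eqref{eq:H} vanishes because $(z)_r=(0)_1=0$ and no label is special. If
$z>0$, construct the multichain from the top, using Lemma~\ref{lem:ref}. By
Lemmas~\ref{lem:one}(a) and~\ref{lem:oneD}, each block contributes its factor of
$w(H)$, with one exception. The zero block of $\pi_d$ must be split entirely into
$r$ pairs, and it contributes $2(z)_r+u\,(z)_{r-1}$. Here $u$ counts the pairs of
size $k$ among them, which are those with special labels. This proves the claim.

By Proposition~\ref{prop:id}(a), the first terms of \eqref{eq:H} add up to
$2\,b!\prod_j\binom N{s_j}$.

For the second terms, fix $d$ and one of the $b_1$ labels $i$ with $x_i=k$. If
there is such a label, then $b\ge2$. Fuse $0$ and $i$ into a single element $*$,
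with
\[x_*=x_0+x_i=0.\]
The histories $H$ in which $0$ merges at step $d$ and $i$ is special then
correspond bijectively to the histories $H^*$ of a set of $b$ elements in which
$*$ merges at step $d$. The jump $s_d$ becomes $s_d-1$, the other jumps are
unchanged, and $w(H^*)=w^-(H)$. Proposition~\ref{prop:id}(b) gives their total
weight. The number of labelled multichains is therefore
\[
2\,b!\prod_j\binom N{s_j}
+b_1\,(b-2)!\sum_{d=2}^{\ell+1}(s_d-1)\binom N{s_d-1}\prod_{j\ne d}\binom N{s_j},
\]
where the second term is absent if $b_1=0$. Division by $b_1!\cdots b_n!$
completes the proof.
\end{proof}

\end{document}
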